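\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\nf}{\mathfrak{n}_4}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\bar g}

\begin{document}

\title{Cyclic orbifolds of the small $\mathcal{N}=4$ superconformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find minimal strong generators for the $\ZN$-orbifold of the small $\mathcal{N}=4$ superconformal algebra for every $N\geq 3$. At a nonzero level $k$ their number is $28$, independently of $N$, if and only if $k\notin\{1,\dots,N-2\}\cup\{N\}$. We also treat the simple quotients at all positive integer levels outside this set. As a consequence, minimal strong generators for the global sections of the chiral de Rham complex are obtained on Enriques manifolds of every dimension and index.
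\end{abstract}

\maketitle

\section{Introduction}

The small $\mathcal{N}=4$ superconformal algebra $V^k(\nf)$ is strongly generated by an affine $\mathfrak{sl}_2$ at level $k$, four odd fields of weight $\frac32$, and a Virasoro field of central charge $6k$. It carries an action of $U(1)$ that fixes an $\mathcal{N}=2$ subalgebra, and hence an action of $\ZN$ for every $N$. Creutzig, Linshaw and Riedler \cite{CLR} found minimal strong generators for the orbifolds by $U(1)$ and by $\mathbb{Z}/2\mathbb{Z}$, and applied them to Enriques surfaces. They left general $N$ open as a difficult problem. We solve it for every $N$ at all levels outside an explicit finite set, and we extend the geometric application to all dimensions.

\subsection{Chiral de Rham complex of Enriques manifolds}
The chiral de Rham complex $\Omega^{ch}$ of \cite{MSV} is a sheaf of vertex superalgebras on any complex manifold. On a compact irreducible hyper-K\"ahler manifold of dimension $2n$, its global sections form the simple quotient $L_n(\nf)$. This is due to Song \cite{Son} for $K3$ surfaces and to Linshaw and Song \cite{LS} in general.

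An \emph{Enriques manifold} is a quotient of such a manifold by a nontrivial group acting freely. The group is cyclic, and its order $d$, called the \emph{index}, divides $n+1$ \cite{OS}. Examples of index $2$, $3$ and $4$ are constructed in \cite{OS,BNS}. By \cite{LS} the global sections on an Enriques manifold are an orbifold of $L_n(\nf)$, but generators of this orbifold were available only for $d=2$ \cite{CLR}. Corollary \ref{cor:enriques} settles all other indices.

\begin{thm}\label{thm:introA}
Let $X$ be an Enriques manifold of dimension $2n$ and index $d\geq3$. Then $H^0(X,\Omega^{ch})$ has the following type.
\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|l|}
\hline
$d$ & $n$ & type\\
\hline
$3$ & $2$ & $\cW(1,2^2,3,5^4;\ \frac32^2,\frac52^2,\frac92^2,\frac{11}2^2)$\\
$4$ & $3$ & $\cW(1,2^2,3^2,4,6^4;\ \frac32^2,\frac52^2,\frac72^2,\frac{11}2^2,\frac{13}2^2)$\\
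$5$ & $4$ & $\cW(1,2^2,3^2,4^2,7^4;\ \frac32^2,\frac52^2,\frac72^2,\frac92^2,\frac{13}2^2,\frac{15}2^2)$\\
$\geq6$ & $d-1$ & $\cW(1,2^2,3^2,4^2,5,(d+2)^4;\ \frac32^2,\frac52^2,\frac72^2,\frac92^2,(d+\frac32)^2,(d+\frac52)^2)$\\
$\geq3$ & $\geq 2d-1$ & the type \eqref{eq:type} below, with $N=d$\\
\hline
\end{tabular}
\end{center}
\end{thm}

Here the type lists the weights of the even and of the odd fields in a minimal strong generating set, and exponents denote multiplicities.

\subsection{Cyclic orbifolds}
For generic $k$ the orbifolds $V^k(\nf)^{\ZN}$ are strongly finitely generated by \cite[Thm.~4.10]{ACKL}. Riesen \cite{Rie} has recently proved strong finite generation for all finite group orbifolds of simple, strongly finitely generated vertex algebras with a connected nonnegative integer grading. Neither result gives a minimal generating set. Such sets have been computed for groups of small order, for instance in \cite{AL,MPS,CLR}. Our main result, proved as Theorem \ref{thm:main}, is uniform in the order.

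\begin{thm}\label{thm:introB}
Let $N\geq3$ and $k\neq0$. If $k\notin\{1,\dots,N-2\}\cup\{N\}$, then $V^k(\nf)^{\ZN}$ is of type
\begin{equation}\label{eq:type}
\cW\big(1,2^2,3^2,4^2,5,N^2,(N+2)^4;\ \tfrac32^2,\tfrac52^2,\tfrac72^2,\tfrac92^2,(N+\tfrac12)^2,(N+\tfrac32)^2,(N+\tfrac52)^2\big).
\end{equation}
If $k\in\{1,\dots,N-2\}\cup\{N\}$, then more than $28$ strong generators are needed.
\end{thm}

The generators are explicit. Sixteen of them generate the $U(1)$-orbifold. Six more are the normally ordered products
\begin{gather*}
(J^+)^N,\qquad G^+(J^+)^{N-1},\qquad \partial G^+(J^+)^{N-1},\qquad \partial^2J^+(J^+)^{N-1},\\
\partial G^+G^+(J^+)^{N-2},\qquad \partial^2G^+(J^+)^{N-1}+(N-1)\,\partial^2J^+G^+(J^+)^{N-2},
\end{gather*}
and the last six arise from these by replacing $J^+,G^+$ with $J^-,G^-$.

As in \cite{Lin,AL,CLR}, generators are removed by quantum corrections of classical relations. The grouping of fields into multiplets under two odd zero modes comes from \cite[Sec.~6]{CLR}. The new step is an induction on $N$. In the spirit of Feigin and Stoyanovsky \cite{FS}, we work with linear functionals on the span of a commuting family of currents. If a functional annihilates the decoupling relations in charge $N$, then its leading coefficient annihilates them in charge $N-1$. Together with supersymmetry, this reduces the problem to a few linear equations that can be solved by hand.

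\subsection{Organization}
Section \ref{sec:back} fixes notation. Section \ref{sec:u1} treats the $U(1)$-orbifold, and Section \ref{sec:cyclic} contains the proof of Theorem \ref{thm:introB}. In Section \ref{sec:simple} we pass to simple quotients and deduce Theorem \ref{thm:introA}.

\section{Background}\label{sec:back}

\subsection{Strong generators}
Let $A=\mathbb{C}1\oplus A_+$ be a vertex superalgebra, where $A_+$ is the part of positive conformal weight. Put
\[
C_1(A)=\partial A+\operatorname{span}\{a_{(-1)}b\mid a,b\in A_+\},\qquad \cQ(A)=A_+/C_1(A).
\]
A set of homogeneous fields strongly generates $A$ if and only if it spans $\cQ(A)$. In that case the ordered monomials in these fields and their derivatives span $A$ \cite{Li99,Li05,DH}. Minimal strong generating sets are therefore the lifts of homogeneous bases of $\cQ(A)$.

Suppose that $A=\bigoplus_{r\in\mathbb{Z}}A_r$ is graded by the charge of a $U(1)$-action. For $r\neq0$ put
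\[
C(A_r)=\partial A_r+\operatorname{span}\{a_{(-1)}w\mid a\in (A_0)_+,\ w\in A_r\},\qquad \cQ(A_r)=A_r/C(A_r).
\]
By the formula for the modes of a normally ordered product, $C(A_r)$ is spanned by $\partial A_r$ and the spaces $a_{(-n)}A_r$, where $n\geq1$ and $a$ runs over a strong generating set of $A_0$.

\subsection{The small $\mathcal{N}=4$ algebra}
We follow the conventions of \cite{CLR} and abbreviate
\[
V=V^k(\nf),\qquad e=J^+,\quad f=J^-,\quad g=G^+,\quad \bg=G^-.
\]
The algebra $V$ is freely generated by a Virasoro field $T$, even primary fields $J,e,f$ of weight $1$, and odd primary fields $g,\bg,Q^\pm$ of weight $\frac32$. The fields $e,f,g,\bg,Q^+,Q^-$ are primary for $J$, with $J$-charges $2,-2,1,-1,-1,1$. Up to skew-symmetry, the other nonzero brackets are
\begin{gather*}
[J_\lambda J]=2k\lambda,\qquad [f_\lambda e]=-J+k\lambda,\\
[f_\lambda g]=Q^+,\qquad [e_\lambda\bg]=-Q^-,\qquad [e_\lambda Q^+]=g,\qquad [f_\lambda Q^-]=-\bg,\\
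[g_\lambda Q^-]=(\partial+2\lambda)e,\qquad [{Q^+}_\lambda\bg]=(\partial+2\lambda)f,\\
[g_\lambda\bg]=T+\tfrac12(\partial+2\lambda)J+k\lambda^2,\qquad [{Q^+}_\lambda Q^-]=T-\tfrac12(\partial+2\lambda)J+k\lambda^2.
\end{gather*}
The group $U(1)$ acts with charge $1$ on $e,g$, with charge $-1$ on $f,\bg$, and trivially on $J,T,Q^\pm$. The unqualified word \emph{charge} always refers to this action. Thus $V^{U(1)}=V_0$ and $V^{\ZN}=\bigoplus_jV_{jN}$. The involution
\[
\theta:\quad e\leftrightarrow f,\qquad g\leftrightarrow\bg,\qquad Q^+\leftrightarrow-Q^-,\qquad J\mapsto-J,\qquad T\mapsto T
\]
reverses the charge.

For $a\in\{e,g,f,\bg\}$ and $m\geq0$ write $a_m=a_{(-1-m)}$, and call $m$ the \emph{index} of $a_m$. We identify a product of such modes with its value on the vacuum. The algebras $P=\mathbb{C}[e_m,g_m]$ and $\bar P=\mathbb{C}[f_m,\bg_m]$ are free supercommutative, and $P_r,\bar P_r$ denote their components of degree $r$. Let $\fa$ be the span of the modes $X_{(-n)}$ with $n\geq1$ and $X\in\{J,T,Q^\pm\}$. The PBW theorem gives
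\begin{equation}\label{eq:pbw}
V=\fa V\oplus\bar PP,\qquad \bar PP\cong\bar P\otimes P.
\end{equation}
We call the vectors $a_ic_j$ with $a\in\{e,g\}$ and $c\in\{f,\bg\}$ \emph{bilinears}. For $c=f$ their $(-1)$-st modes are
\begin{equation}\label{eq:bilinear}
\begin{split}
(a_if_j)_{(-1)}=a_if_j&+(-1)^j\sum_{s\geq0}\binom{i+j+s+1}{i}\binom{j+s}{j}a_{i+j+s+1}f_{(s)}\\
&+(-1)^i\sum_{s\geq0}\binom{i+j+s+1}{j}\binom{i+s}{i}f_{i+j+s+1}a_{(s)}.
\end{split}
\end{equation}

The operators $\delta=-Q^+_{(0)}$ and $\delta'=-Q^-_{(0)}$ are odd derivations of $V$ of square zero, and $\delta\delta'+\delta'\delta=\partial$. We have $\partial a_m=(m+1)a_{m+1}$ and
\[
\delta e_m=g_m,\qquad \delta'g_m=(m+1)e_{m+1},\qquad \delta\bg_m=-(m+1)f_{m+1},\qquad \delta'f_m=-\bg_m,
\]
while $\delta g_m=\delta'e_m=\delta f_m=\delta'\bg_m=0$. Hence each $\cQ(V_r)$ is a module over the exterior algebra $\Lambda$ on $\delta,\delta'$. Its \emph{coinvariants} are its quotient by the images of $\delta$ and $\delta'$. The augmentation ideal of $\Lambda$ is nilpotent, so any set that spans the coinvariants generates the module.

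\subsection{Filtrations}
The filtration of $V$ by the length of monomials is a good increasing filtration, and $\operatorname{gr}V$ is free supercommutative. This yields the following starting point; compare \cite[Lem.~5.1]{CLR}.

\begin{lem}\label{lem:start}
Let $A$ be $V$ or its simple quotient, and let $N\geq1$.
\begin{enumerate}
\item $A_0$ is strongly generated by $J,T,Q^\pm$ and the bilinears, and $\cQ(A_N)$ is spanned by $P_N$.
\item The map $\cQ(A_0)\oplus\cQ(A_N)\oplus\cQ(A_{-N})\to\cQ(A^{\ZN})$ is surjective. It is injective on the first summand in weights $<2N$, and on the other two in weights $<3N$.
\end{enumerate}
\end{lem}

\begin{proof}
A monomial in $\operatorname{gr}V$ of charge $jN$ is a product of elements of $\fa$, of bilinears, and of $|j|$ monomials from $P_N$ or $\bar P_N$. Replacing this product by a normally ordered product changes it only by terms of smaller length. Induction on the length gives (1) and the surjectivity in (2).

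A vector of charge $r$ has weight at least $|r|$. So a product $a_{(-1)}b$ of two charged vectors of $A^{\ZN}$ has weight at least $2N$ if it is neutral, and at least $3N$ if it has charge $\pm N$. If $a$ is charged and $b$ is neutral, then $a_{(-1)}b\equiv\pm b_{(-1)}a$ modulo derivatives. This gives the injectivity.
\end{proof}

\subsection{Positive integer levels}\label{sec:integer}
Let $k$ be a positive integer and write $\cL=L_k(\nf)=V/\cI$. By \cite[Thm.~4.1]{AKMP}, the maximal ideal $\cI$ is generated by the singular vector $e_0^{k+1}$. Hence $\cI$ vanishes in weights $<k+1$, and in weight $k+1$ it is spanned by the vectors $f_{(0)}^te_0^{k+1}$. The $J$-charge of each of these vectors is twice its charge.

Let $\cL[\Delta,q,r]$ be the subspace of weight $\Delta$, $J$-charge $q$ and charge $r$. The $\widehat{\mathfrak{sl}}_2$-module $\cL$ is integrable, and $\widehat{\mathfrak{sl}}_2$ preserves the grading by $2r-q$. Translation in the affine Weyl group therefore gives
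\begin{equation}\label{eq:flow}
\dim\cL[\Delta,q,r]=\dim\cL[\Delta+q+k,\ q+2k,\ r+k].
\end{equation}
Since $e_0^r\neq0$ in $\cL$ for $0\leq r\leq k$, it follows that $\cL_r\neq0$ for all $r\geq0$.

\section{Construction of the $U(1)$-orbifold}\label{sec:u1}

Put $U_n=e_nf_0$ and
\[
\cS_0=\big\{a,\ \delta a,\ \delta'a,\ \delta\delta'a\ \big|\ a\in\{J,U_0,U_1,U_2\}\big\}.
\]
For $k\neq-2$ the type in the next proposition is that of \cite[Thm.~4.8]{CLR}. We give a short proof that also covers $k=-2$.

\begin{prop}\label{prop:u1}
For $k\neq0$, the set $\cS_0$ is a minimal strong generating set of $V_0$, which is thus of type $\cW(1,2^2,3^2,4^2,5;\frac32^2,\frac52^2,\frac72^2,\frac92^2)$. In weight $5$, the space $\cQ(V_0)$ is spanned by $U_3$.
\end{prop}

\begin{proof}
Fix $j\geq0$ and set $u=U_{j+3}$, $v=g_{j+2}\bg_0$ and $\sigma=(-1)^j$. We compute in weight $j+5$ modulo $C_1(V_0)$, which in this weight contains $\fa V_0$. The following vectors vanish for $s\geq3$.
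\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & s=0 & s=1 & s=2\\ \hline
f_{(s)}g_0\bg_0 & Q^+_{(-1)}\bg_0 & f_1 & 2f_0\\
e_{(s)}g_0\bg_0 & Q^-_{(-1)}g_0 & 0 & 0\\
f_{(s)}e_0\bg_0 & -J_{(-1)}\bg_0 & (k+1)\bg_0 & 0\\
g_{(s)}e_0\bg_0 & e_0(T+\frac12\partial J) & e_0J & 2ke_0
\end{array}
\]
Move the modes from $\fa$ to the left and use $a_ic_l\equiv(-1)^l\binom{i+l}{l}a_{i+l}c_0$. This gives
\begin{gather*}
e_{j+1}Q^+_{(-1)}\bg_0\equiv-g_{j+1}J_{(-1)}\bg_0\equiv v,\qquad f_{j+1}Q^-_{(-1)}g_0\equiv\sigma v,\\
e_{j+2}f_1\equiv-(j+3)u,\qquad f_{j+3}e_0\equiv-\sigma u,\qquad f_{j+2}e_0J\equiv-2\sigma(j+4)u,\\
f_{j+1}e_0(T+\tfrac12\partial J)\equiv\sigma\big(j+1+(j+2)(j+3)\big)u.
\end{gather*}
Substituting into \eqref{eq:bilinear}, we find
\begin{align*}
(e_0f_j)_{(-1)}g_0\bg_0&\equiv f_je_0g_0\bg_0+\sigma\big((j+2)v-(j+1)u\big),\\
(g_0f_j)_{(-1)}e_0\bg_0&\equiv f_je_0g_0\bg_0+\sigma\big((j+2)v-(j+1)u\big)+\sigma k\Big((j+1)v-2\tbinom{j+3}{3}u\Big).
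\end{align*}
Both left sides lie in $C_1(V_0)$. As $k\neq0$, we conclude that
\begin{equation}\label{eq:neutral}
(j+1)v\equiv2\tbinom{j+3}{3}u.
\end{equation}
The case $j=0$ proves the last assertion.

Next, $\delta U_n=g_nf_0$, $\delta'U_n=-e_n\bg_0$ and $\delta(e_n\bg_0)=g_n\bg_0-e_nf_1$. Also $Q^\pm$ and $T$ lie in $\Lambda J\subset\cQ(V_0)$. So the coinvariants of $\cQ(V_0)$ are spanned by $J$ and the $U_n$, and $v=-(j+3)u$ holds in them. By \eqref{eq:neutral}, $U_{j+3}$ vanishes in the coinvariants for all $j\geq0$. Thus $\cS_0$ spans $\cQ(V_0)$.

For minimality, note that the bilinears span the free $\mathbb{C}[\partial]$-module on the vectors $a_nc_0$. Its basis has one element of weight $2$ and two elements in each of the weights $\frac52,3,\frac72,\dots$. In weights at most $5$, the generators of $\operatorname{gr}V_0$ from Lemma \ref{lem:start} satisfy exactly one relation, namely $(e_0f_0)(g_0\bg_0)=(g_0f_0)(e_0\bg_0)$ in weight $5$. In each such weight, the dimension of $V_0$ therefore equals the number of ordered monomials in the elements of $\cS_0$ and their derivatives. Hence no element of $\cS_0$ can be omitted.
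\end{proof}

\section{Construction of the cyclic orbifolds}\label{sec:cyclic}

It remains to determine $\cQ(V_N)$. Throughout this section we write
\[
M=N-1,\qquad \kappa=k-M.
\]
A vector in $V_N$ of weight $N+\ell$ and $J$-charge $2N-\gamma$ is said to have \emph{excess} $\ell$ and \emph{bidegree} $(\ell,\gamma)$. On $P_N$, the number $\gamma$ is the degree in the variables $g_m$.

\subsection{Decoupling relations}
Let $\epsilon_s(m,n)$ be $1$ if $s\leq\min(m,n)$, be $-1$ if $s>\max(m,n)$, and be $0$ otherwise. For $a\in\{e,g\}$ define the following operators on $P$. Odd derivatives act from the left, and terms with a negative index are omitted.
\begin{gather*}
D_s=ks\,\partial_{e_{s-1}}+\sum_{m,n\geq0}\epsilon_s(m,n)\big(e_{m+n+1-s}\partial_{e_m}+g_{m+n+1-s}\partial_{g_m}\big)\partial_{e_n},\\
K^e_{t,n}=2e_t\partial_{e_n}+g_t\partial_{g_n},\qquad K^g_{t,n}=g_t\partial_{e_n},\\
R^a_{i,j}=\sum_{s\geq0}\binom{i+j+s+1}{i}\binom{j+s}{j}\Big(a_{i+j+s+1}D_s+\sum_{n\geq s}K^a_{i+j+n+2,\,n}\Big).
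\end{gather*}
Thus $D_s$ lowers the degree by one and $R^a_{i,j}$ preserves it. Every term of $R^a_{i,j}$ ends with multiplication by a variable of index greater than $i+j$.

\begin{lem}\label{lem:R}
Let $a,b\in\{e,g\}$. For $u\in P$ we have
\begin{equation}\label{eq:mode}
(a_if_j)_{(-1)}u\equiv f_ja_iu+(-1)^jR^a_{i,j}u\pmod{\fa V}.
\end{equation}
Consequently, for $u\in P_{N-1}$ and all $i,j,l\geq0$, the space $C(V_N)$ contains
\begin{equation}\label{eq:rel}
R^a_{i,j}(b_lu)-(-1)^{|a||b|}R^b_{l,j}(a_iu).
\end{equation}
\end{lem}

\begin{proof}
We first show that for $s\geq0$,
\begin{equation}\label{eq:fs}
f_{(s)}u=D_su+\sum_{n\geq s}\big(-J_{(s-1-n)}\partial_{e_n}u+Q^+_{(s-1-n)}\partial_{g_n}u\big).
\end{equation}
Commute $f_{(s)}$ through a monomial. Its bracket with $g_m$ is $Q^+_{(s-1-m)}$. Its bracket with $e_m$ is $-J_{(s-1-m)}$, plus $ks$ if $s=m+1$. If $s>m$, move the resulting neutral mode to the right end, where it kills the vacuum. If $s\leq m$, move it to the left end.

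On the way, pairs of factors are merged. A pair with indices $m$ and $n$, in this order, produces $2e_{m+n+1-s}$, $g_{m+n+1-s}$ or $0$, according as none, one or both of its members are odd. The left factor contributes the coefficient $-1$ if $s>m$, and the right factor contributes $+1$ if $s\leq n$. The total is $\epsilon_s(m,n)$, which proves \eqref{eq:fs}.

Now apply \eqref{eq:bilinear} to $u$. The last sum there kills $P$, and $[a_i,f_j]\in\fa$. In the middle sum insert \eqref{eq:fs} and commute $a_{i+j+s+1}$ past the neutral modes. Modulo $\fa V$ this produces the operators $K^a_{i+j+n+2,n}$, and \eqref{eq:mode} follows. Finally, \eqref{eq:rel} follows from \eqref{eq:mode} because $a_ib_l=(-1)^{|a||b|}b_la_i$.
\end{proof}

We record the values that will be needed. For $s\geq2$ the operator $D_s$ kills $\mathbb{C}[e_0,g_0]$, and for $r\geq1$,
\begin{equation}\label{eq:values}
\begin{aligned}
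D_0e_0^{r+1}&=(r+1)\,\partial e_0^r,& D_1e_0^{r+1}&=(r+1)(k-r)e_0^r,\\
D_0(g_0e_0^r)&=r\,\partial(g_0e_0^{r-1}),& D_1(g_0e_0^r)&=r(k-r)g_0e_0^{r-1},\\
D_0(g_1e_0^r)&=r\,\partial(g_1e_0^{r-1})-rg_2e_0^{r-1},\quad& D_1(g_1e_0^r)&=r(k-r+1)g_1e_0^{r-1}.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:leibniz}
D_0(a_lu)=a_lD_0u+\sum_{n\geq0}K^a_{l+n+1,\,n}u.
\end{equation}

\subsection{Induction on the charge}
Call a linear functional $p$ on $P_N$ \emph{admissible} if it is homogeneous for the conformal weight and annihilates $\delta P_N$, $\delta'P_N$ and all vectors \eqref{eq:rel}. It then annihilates $\partial P_N$ as well. The \emph{excess} of $p\neq0$ is the excess of the vectors on which it is supported.

Let $p\neq0$ be admissible. Let $m$ be the largest index such that $p$ is nonzero on $e_mP_M+g_mP_M$. Put $x=g_m$ if $p(g_mP_M)\neq0$, and $x=e_m$ otherwise, and write $x=a_m$. The \emph{leading coefficient} of $p$ is the nonzero functional
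\[
\psi(u)=p(xu),\qquad u\in P_M.
\]
Let $I\subset P$ be the ideal generated by the variables of index greater than $m$. Then $p$ vanishes on $I\cap P_N$.

\begin{lem}\label{lem:leading}
Let $N\geq2$. Then $\psi$ is admissible. If $m\geq1$, then also $\psi(D_0P_N)=0$.
\end{lem}

\begin{proof}
By the choice of $x$, the functional $p$ kills $(\delta x)P_M$ and $(\delta'x)P_M$. By the Leibniz rule, $\psi$ kills $\delta P_M$ and $\delta'P_M$.

We claim that $R^b_{i,j}(xu)\equiv\pm xR^b_{i,j}u$ modulo $I$. Consider a term in which $x$ is differentiated. If it comes from an operator $K$, it contains a variable of index $i+j+m+2$. If it comes from $b_{i+j+s+1}D_s$ with $s>m$, its first factor lies in $I$. If $s\leq m$, it is a second order term with $\epsilon_s(m,n)\neq0$. Then $s\leq n$, so the merged variable has index $m+n+1-s>m$. This proves the claim.

The image of $R^a_{m,j}$ lies in $I$. So for $u\in P_M$, the relation \eqref{eq:rel} gives
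\[
\psi(R^b_{i,j}u)=\pm p\big(R^b_{i,j}(a_mu)\big)=\pm p\big(R^a_{m,j}(b_iu)\big)=0.
\]
In particular $\psi$ is admissible.

Now let $m\geq1$. We have $R^a_{0,m-1}\equiv a_mD_0$ modulo $I$, and for $l\geq1$ the image of $R^b_{l,m-1}$ lies in $I$. Hence \eqref{eq:rel} gives $\psi(D_0(b_lu))=0$ for all $l\geq1$ and $u\in P_M$. The only remaining monomials in $P_N$ are $e_0^N$ and $g_0e_0^M$. By \eqref{eq:values}, $D_0$ maps both into $\partial P_M$.
\end{proof}

\begin{prop}\label{prop:key}
Let $N\geq1$ and $k\notin\{1,\dots,N-2\}$. Let $p\neq0$ be an admissible functional on $P_N$. If $k=N$, assume in addition that $p(D_0P_{N+1})=0$. Then $p$ has excess $0$ or $\frac32$.
\end{prop}

\begin{proof}
We use induction on $N$. For $N=1$, every variable other than $e_0$ lies in the image of $\delta$ or $\delta'$, so the excess is $0$.

Let $N\geq2$. If $m=0$, the excess is $0$, because $Ng_0e_0^M=\delta e_0^N$. So assume $m\geq1$. By Lemma \ref{lem:leading} the induction hypothesis applies to $\psi$, which therefore has excess $0$ or $\frac32$.

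\smallskip
\emph{Case 1: $\psi$ has excess $0$.} Then $p(xe_0^M)\neq0$. Since $me_me_0^M=\delta'(g_{m-1}e_0^M)$, we must have $x=g_m$. If $m=1$, then $p$ has excess $\frac32$ and we are done. Suppose $m\geq2$ and put $t=(m-1)(k-N)$. By \eqref{eq:values}, modulo $\partial P_N$ we have
\begin{align*}
R^g_{0,m-2}e_0^N&=Ng_{m-1}\partial e_0^M+N\big((m-1)\kappa+1\big)g_me_0^M\equiv Nt\,g_me_0^M,\\
R^e_{0,m-2}(g_0e_0^M)&=Me_{m-1}\partial(g_0e_0^{M-1})+M\big((m-1)\kappa+2\big)e_mg_0e_0^{M-1}+g_me_0^M\\
&\equiv M(t+1)e_mg_0e_0^{M-1}+g_me_0^M.
\end{align*}
The difference of the left sides has the form \eqref{eq:rel}, and it is congruent to
\begin{equation}\label{eq:rho}
(N+1)t\,g_me_0^M-(t+1)\,\delta(e_me_0^M).
\end{equation}
Applying $p$ gives $t=0$, that is, $k=N$. By assumption $p$ then kills
\[
D_0(g_{m-1}e_0^N)=Ng_{m-1}\partial e_0^M+Ng_me_0^M\equiv N(1-m)g_me_0^M,
\]
which is a contradiction.

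\smallskip
\emph{Case 2: $\psi$ has excess $\frac32$.} We show that this is impossible. We have $M\geq2$ by the case $N=1$. The monomials of excess $\frac32$ in $P_M$ are $g_1e_0^{M-1}$ and $e_1g_0e_0^{M-2}$. Since $\psi$ kills $\delta(e_1e_0^{M-1})$, we get
\[
c:=\psi(g_1e_0^{M-1})\neq0,\qquad (M-1)\,\psi(e_1g_0e_0^{M-2})=-c.
\]
Now $p(xg_1e_0^{M-1})\neq0$ rules out $x=g_1$, and by the choice of $x$ it also rules out $x=e_1$. So $m\geq2$. Put
\[
y=a_{m-1},\qquad X=p(yg_2e_0^{M-1}),
\]
and note that $p(y\,\partial w)=-m\,\psi(w)$ for $w\in P_M$.

Modulo $I$ we have $R^a_{m-1,0}(g_0e_0^M)\equiv mM\,x\,\partial(g_0e_0^{M-1})$, which is killed by $p$. Hence \eqref{eq:rel} gives
\begin{equation}\label{eq:two}
p\big(R^g_{0,0}(ye_0^M)\big)=0,\qquad p\big(R^e_{0,0}(yg_0e_0^{M-1})\big)=0.
\end{equation}
For $u\in\mathbb{C}[e_0,g_0]$ and $b\in\{e,g\}$ we have
\begin{equation}\label{eq:comm}
R^b_{0,0}(yu)\equiv(-1)^{|a||b|}\,yR^b_{0,0}u+b_1K^a_{m,0}u\pmod I.
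\end{equation}
Indeed, $\epsilon_s(m-1,0)=0$ for $1\leq s<m$, while the terms with $s\geq m$ and the $K$-terms that differentiate $y$ lie in $I$. The term with $s=0$ is given by \eqref{eq:leibniz}. Moreover, \eqref{eq:values} gives
\begin{align*}
R^g_{0,0}e_0^M&=M\,\partial(g_1e_0^{M-1})+M\kappa\,g_2e_0^{M-1},\\
R^e_{0,0}(g_0e_0^{M-1})&=(M-1)\,\partial(e_1g_0e_0^{M-2})+g_2e_0^{M-1}+(M-1)(\kappa+1)e_2g_0e_0^{M-2}.
\end{align*}

Suppose first that $x=e_m$, so that $p(g_mP_M)=0$. By \eqref{eq:comm}, the first equation in \eqref{eq:two} reads $M(-mc+\kappa X+2c)=0$, that is,
\begin{equation}\label{eq:e1}
\kappa X=(m-2)c.
\end{equation}
With $Z=(M-1)\,p(e_{m-1}e_2g_0e_0^{M-2})$, the second reads
\begin{equation}\label{eq:e2}
mc+X+(\kappa+1)Z-2c=0.
\end{equation}
Applying $p$ to $\delta'(g_{m-1}g_1e_0^{M-1})$ gives $p(g_{m-1}e_2e_0^{M-1})=mc/2$. Applying it to $\delta(e_{m-1}e_2e_0^{M-1})$ then gives $Z=-X-mc/2$. Now \eqref{eq:e1} and \eqref{eq:e2} combine to $(\kappa+1)mc=0$. Hence $\kappa=-1$.

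Suppose next that $x=g_m$. The first equation in \eqref{eq:two} reads $-M(-mc+\kappa X)-Mc=0$, that is,
\begin{equation}\label{eq:g1}
\kappa X=(m-1)c.
\end{equation}
We also use the vector $R^g_{0,m-2}(g_1e_0^M)+R^g_{1,m-2}(g_0e_0^M)$, which has the form \eqref{eq:rel}. Modulo $I$,
\[
R^g_{0,m-2}\equiv g_{m-1}D_0+(m-1)g_mD_1+K^g_{m,0},\qquad R^g_{1,m-2}\equiv m\,g_mD_0.
\]
By \eqref{eq:values}, $p$ kills the second summand of this vector, and the first summand gives
\[
M\big(-mc-X+(m-1)(\kappa+1)c+c\big)=0.
\]
Thus $X=(m-1)\kappa c$, and $\kappa^2=1$ by \eqref{eq:g1}. If $\kappa=1$, then $k=N$, so by assumption $p$ kills
\[
D_0(g_{m-1}g_1e_0^M)=g_{m-1}D_0(g_1e_0^M)+Mg_mg_1e_0^{M-1}.
\]
This says $X=-(m-1)c$, which contradicts \eqref{eq:g1}. Hence again $\kappa=-1$.

In both situations $k=N-2$. Since $N\geq3$, this level is excluded by hypothesis.
\end{proof}

\subsection{Minimal strong generators}
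From now on $N\geq3$. Put
\[
\Omega=e_0^N,\qquad \Xi=g_1e_0^{N-1},\qquad \cS_+=\{\Omega,\ \delta\Omega,\ \Xi,\ \delta'\Xi,\ \delta\Xi,\ \delta\delta'\Xi\}.
\]
Up to scalars, these are the six fields displayed in the introduction. Their bidegrees are
\begin{equation}\label{eq:six}
(0,0),\quad(\tfrac12,1),\quad(\tfrac32,1),\quad(2,0),\quad(2,2),\quad(\tfrac52,1).
\end{equation}

\begin{lem}\label{lem:lower}
For every $k$, the space $\cQ(V_N)$ is nonzero in each of the bidegrees \eqref{eq:six}. If $k=N$, it is also nonzero in bidegree $(3,2)$.
\end{lem}

\begin{proof}
The span of the bilinears is stable under $\partial$. So by Lemma \ref{lem:start}, $C(V_N)$ is spanned modulo $\fa V_N$ by derivatives and by the vectors $B_{(-1)}w$, where $B$ is a bilinear and $w\in V_N$. In the seven bidegrees in question, weight and $J$-charge force $w$ to be a multiple of $e_0^N$ or $g_0e_0^M$. Using \eqref{eq:pbw} we obtain the following counts.
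\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\text{bidegree}&(0,0)&(\frac12,1)&(\frac32,1)&(2,0)&(2,2)&(\frac52,1)&(3,2)\\ \hline
\dim V_N/\fa V_N&1&1&2&3&1&5&2\\
\text{derivatives}&0&0&1&1&0&2&1\\
\text{vectors }B_{(-1)}w&0&0&0&1&0&2&1
\end{array}
\]
For example, in bidegree $(\frac52,1)$ a basis of $V_N/\fa V_N$ is
\[
g_2e_0^M,\quad g_1e_1e_0^{M-1},\quad g_0e_2e_0^{M-1},\quad g_0e_1^2e_0^{M-2},\quad f_0g_0e_0^N,
\]
and the vectors $B_{(-1)}w$ are $(g_0f_0)_{(-1)}e_0^N$ and $(e_0f_0)_{(-1)}g_0e_0^M$. In each of the first six columns the dimension exceeds the number of relations. In the last column, \eqref{eq:mode} and \eqref{eq:values} give
\[
(g_0f_0)_{(-1)}g_0e_0^M\equiv M\,\partial(g_1g_0e_0^{M-1})+M(k-N)g_2g_0e_0^{M-1}\pmod{\fa V},
\]
so the two relations are dependent when $k=N$.
\end{proof}

\begin{thm}\label{thm:main}
Let $N\geq3$ and $k\neq0$. If $k\notin\{1,\dots,N-2\}\cup\{N\}$, then $\cS_0\cup\cS_+\cup\theta\cS_+$ is a minimal strong generating set of $V^k(\nf)^{\ZN}$. Otherwise every strong generating set has more than $28$ elements.
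\end{thm}

\begin{proof}
We have $5<2N$ and $N+3<3N$. By Lemma \ref{lem:start}, Proposition \ref{prop:u1}, Lemma \ref{lem:lower} and the symmetry $\theta$, the space $\cQ(V^{\ZN})$ has dimension at least $16+6+6=28$, and at least $30$ if $k=N$.

Let $k\notin\{1,\dots,N-2\}\cup\{N\}$. By Lemmas \ref{lem:start} and \ref{lem:R}, a nonzero homogeneous functional on the coinvariants of $\cQ(V_N)$ pulls back to a nonzero admissible functional on $P_N$. By Proposition \ref{prop:key}, the coinvariants are concentrated in excess $0$ and $\frac32$. As $\delta(e_1e_0^M)=\Xi+Me_1g_0e_0^{M-1}$, they are spanned by $\Omega$ and $\Xi$. Since $\delta'\Omega=0$, it follows that $\cS_+$ spans $\cQ(V_N)$. Hence the $28$ stated fields span $\cQ(V^{\ZN})$, and so they form a basis.

Finally, let $k\in\{1,\dots,N-2\}$ and suppose that $\dim\cQ(V^{\ZN})=28$. Then its part of charge $N$ is concentrated in the bidegrees \eqref{eq:six}. In these bidegrees $P_N/\partial P_N$ is spanned by
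\[
e_0^N,\quad g_0e_0^{N-1},\quad g_1e_0^{N-1},\quad e_2e_0^{N-1},\quad g_2e_0^{N-1},\quad g_1g_0e_0^{N-2},\quad e_2g_0e_0^{N-2}.
\]
Each of these is divisible by $e_0^{k+1}$ or by $\delta e_0^{k+1}=(k+1)g_0e_0^k$, and therefore lies in $\cI$. The same holds for their images under $\theta$. So $\cL^{\ZN}$ is generated by neutral fields, which contradicts $\cL_N\neq0$.
\end{proof}

\begin{rem}
For $N=m=2$, the relation \eqref{eq:rho} reduces modulo derivatives to $(k-4)g_2e_0$. Thus $\delta\delta'\Xi$ decouples in the $\mathbb{Z}/2\mathbb{Z}$-orbifold when $k\neq4$. This agrees with the exceptional level $4$ found by computer in \cite[Thm.~5.4]{CLR}.
\end{rem}

\section{Structure of the simple quotients}\label{sec:simple}

The positive integer levels to which the first part of Theorem \ref{thm:main} applies are $k=N-1$ and $k\geq N+1$. For these put
\[
\cS_+^k=\begin{cases}
\{\Xi,\ \delta'\Xi,\ \delta\Xi,\ \delta\delta'\Xi\}&\text{if }k=N-1,\\
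\{\Omega,\ \delta\Omega,\ \Xi,\ \delta\Xi\}&\text{if }k=N+1,\\
\cS_+&\text{if }k\geq N+2.
\end{cases}
\]
For $k\geq5$ let $\cS_0^k=\cS_0$. Let $\cS_0^4$ be $\cS_0$ without $\delta\delta'U_2$. Let $\cS_0^3$ be $\cS_0$ without the four fields built from $U_2$, and let $\cS_0^2$ be $\cS_0$ without the eight fields built from $U_1$ and $U_2$.

\begin{thm}\label{thm:simple}
Let $N\geq3$, and let $k$ be an integer with $k=N-1$ or $k\geq N+1$. Then $\cS_0^k\cup\cS_+^k\cup\theta\cS_+^k$ is a minimal strong generating set of $L_k(\nf)^{\ZN}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:start} it suffices to show that $\cS_0^k$ and $\cS_+^k$ are bases of $\cQ(\cL_0)$ and $\cQ(\cL_N)$. These spaces are the quotients of $\cQ(V_0)$ and $\cQ(V_N)$ by the image of $\cI$, and the latter spaces have bases $\cS_0$ and $\cS_+$. We use the description of $\cI$ in Section \ref{sec:integer}.

\smallskip
\emph{Charge zero.} This part recovers the corresponding cases of \cite[Thm.~6.1]{CLR}. For $k\geq5$ the ideal vanishes in weights at most $5$. For $(k,n)=(2,1),(2,2),(3,2),(4,3)$, the vectors of $\cI$ listed in \cite[App.~B]{CLR} show that $U_n\in C_1(\cL_0)$. Since $C_1(\cL_0)$ is stable under $\delta$ and $\delta'$, Proposition \ref{prop:u1} shows that $\cS_0^k$ spans $\cQ(\cL_0)$. The elements of $\cS_0^k$ have weight at most $k+1$. In that range $\cI\cap V_0$ is one-dimensional and sits in weight $k+1$, where one element of $\cS_0$ has already been removed. So $\cS_0^k$ is a basis.

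\smallskip
\emph{Charge $N$, with $k\geq N+2$.} The ideal vanishes in weights at most $N+\frac52$, so $\cS_+$ remains a basis.

\smallskip
\emph{Charge $N$, with $k=N+1$.} By \eqref{eq:fs} we have $f_{(0)}e_0^{N+2}=(N+2)(\partial-J_{(-1)})e_0^{N+1}$, and this vector is zero in $\cL$. Applying $f_{(0)}$ once more gives
\[
2f_0e_0^{N+1}=(\partial-J_{(-1)})f_{(0)}e_0^{N+1}\in C(\cL_N).
\]
By \eqref{eq:mode}, $C(\cL_N)$ therefore contains
\[
R^e_{0,0}e_0^N=N\,\partial(e_1e_0^M)+N\kappa\,e_2e_0^M.
\]
Here $\kappa=2$, so $\delta'\Xi=2e_2e_0^M$ vanishes in $\cQ(\cL_N)$, and so does $\delta\delta'\Xi$. The ideal is zero in the bidegrees of the other four elements of $\cS_+$. They therefore form a basis.

\smallskip
\emph{Charge $N$, with $k=N-1$.} The vectors in $V_N$ of excess less than $\frac32$ are spanned by $\Omega$, $\delta\Omega$, $\partial\Omega$ and $J_{(-1)}\Omega$, and all of these lie in $\cI$. Hence $\cS_+^k$ spans $\cQ(\cL_N)$, and $\cL_N$ vanishes in excess less than $\frac32$.

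By \eqref{eq:flow}, the part of $\cL_N$ of bidegree $(\ell,\gamma)$ has the same dimension as $\cL[\ell+\gamma-1,\,2-\gamma,\,1]$. Since $k\geq2$, the ideal does not meet the following four components of $V_1$, so they have the indicated bases in $\cL$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(\ell,\gamma)&(\frac32,1)&(2,0)&(2,2)&(\frac52,1)\\ \hline
\text{basis of }\cL[\ell+\gamma-1,\,2-\gamma,\,1]&g&e&Q^+_{(-1)}g&\partial g,\ J_{(-1)}g,\ Q^+_{(-1)}e
\end{array}
\]
The space $C(\cL_N)$ is zero in the first three bidegrees. In the fourth it is spanned by the two vectors $\partial\Xi$ and $J_{(-1)}\Xi$. So $\cQ(\cL_N)$ is nonzero in all four bidegrees, and $\cS_+^k$ is a basis.
\end{proof}

\begin{cor}\label{cor:enriques}
Let $X$ be an Enriques manifold of dimension $2n$ and index $d\geq3$. Then
\[
H^0(X,\Omega^{ch})\cong L_n(\nf)^{\mathbb{Z}/d\mathbb{Z}},
\]
and $\cS_0^n\cup\cS_+^n\cup\theta\cS_+^n$, formed with $N=d$, is a minimal strong generating set. Its weights are those listed in Theorem \ref{thm:introA}.
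\end{cor}

\begin{proof}
Let $Y$ be the universal cover of $X$, with holomorphic symplectic form $\omega$. By \cite[Lem.~2.3 and Prop.~2.4]{OS}, the deck group is generated by an element $\tau$ with $\tau^*\omega=\zeta\omega$ for a primitive $d$-th root of unity $\zeta$, and $d$ divides $n+1$.

By \cite[Secs.~2 and 5]{LS}, we have $H^0(X,\Omega^{ch})=H^0(Y,\Omega^{ch})^\tau$ and $H^0(Y,\Omega^{ch})\cong L_n(\nf)$. In any coordinates with $\omega=\sum_id\gamma^{2i-1}\wedge d\gamma^{2i}$, the latter algebra is generated by the normally ordered expressions
\[
\sum_{i=1}^nc^{2i-1}c^{2i},\qquad\sum_{i=1}^nb^{2i-1}b^{2i},\qquad\sum_{i=1}^{2n}b^i\partial\gamma^i,\qquad\sum_{i=1}^{2n}\beta^ic^i.
\]
The isomorphism can be normalized so that these are multiples of $J^+$, $J^-$, $Q^+$ and $Q^-$.

The pullback of such coordinates by $\tau$ differs from another system of the same kind by the linear substitution $\gamma^{2i}\mapsto\zeta\gamma^{2i}$. This substitution multiplies $c^{2i}$ by $\zeta$, and $b^{2i},\beta^{2i}$ by $\zeta^{-1}$. Hence $\tau$ multiplies $J^\pm$ by $\zeta^{\pm1}$ and fixes $Q^\pm$, so it acts as $\zeta\in U(1)$. This proves the isomorphism.

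Since $d$ divides $n+1$, either $n=d-1$ or $n\geq2d-1\geq d+2$. Theorem \ref{thm:simple} applies in both cases.
\end{proof}

\begin{rem}
The same identification holds for $d=2$, where $n$ is odd and the type of $L_n(\nf)^{\mathbb{Z}/2\mathbb{Z}}$ is given by \cite[Thm.~6.2]{CLR}. Thus every Enriques manifold is covered. For $N\geq3$ we have not determined minimal generating sets at the levels $k\in\{0,1,\dots,N-2\}\cup\{N\}$. None of these levels occurs for an Enriques manifold of index $N$.
\end{rem}

\end{document}
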